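\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Exact co-degree thresholds for all non-tight Hamilton $\ell$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

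\begin{abstract}
Let $1\le \ell\le k-2$ and suppose that $k-\ell$ divides $k$. For all large $n\in(k-\ell)\mathbb N$ we determine the least minimum co-degree that forces a Hamilton $\ell$-cycle in a $k$-uniform hypergraph on $n$ vertices. It is $\lfloor n/2\rfloor-k+2$ or $\lfloor n/2\rfloor-k+3$, according to a rule that involves only $n$ and $k$. This was known only for $\ell=k/2$. Together with the results of Han and Zhao, of Gan, Han and Xu, and of Lu and Yuan for $(k-\ell)\nmid k$, it solves a problem of R\"odl and Ruci\'nski for every $\ell\le k-2$. We also show that the non-Hamiltonian hypergraphs with minimum co-degree close to $n/2$ come from a parity construction and can be recognized in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Di}, a graph on $n\ge3$ vertices with minimum degree at least $n/2$ is Hamiltonian, and this bound cannot be lowered. We are concerned with equally precise statements for uniform hypergraphs.

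A \emph{$k$-graph} $\cH$ consists of a vertex set $V$ and a family of $k$-subsets of $V$, its edges. The \emph{co-degree} of a $(k-1)$-set is the number of edges containing it, and $\delta_{k-1}(\cH)$ is the smallest co-degree. For $1\le\ell<k$, a \emph{Hamilton $\ell$-cycle} is given by a cyclic ordering of $V$ and $|V|/(k-\ell)$ edges, each formed by $k$ consecutive vertices and each starting $k-\ell$ places after the previous one. It is \emph{tight} if $\ell=k-1$. For $n\in(k-\ell)\mathbb N$, let $h(n,k,\ell)$ be the least integer $h$ such that every $n$-vertex $k$-graph with $\delta_{k-1}\ge h$ has a Hamilton $\ell$-cycle.

The asymptotics of $h(n,k,\ell)$ depend on whether $k-\ell$ divides $k$. If it does, then $h(n,k,\ell)=(1/2+o(1))n$, by the theorem of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS08} on tight cycles and a construction of Markstr\"om and Ruci\'nski~\cite{MR}. If it does not, the threshold is lower. It was found asymptotically by K\"uhn, Mycroft and Osthus~\cite{KMO}, following H\`an and Schacht~\cite{HS} for $\ell<k/2$. R\"odl and Ruci\'nski asked for the exact value.

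\begin{problem}[{\cite[Problem 2.9]{RR}}]\label{prob}
Given $k\ge3$ and $1\le\ell<k$, find $h(n,k,\ell)$ for all large $n\in(k-\ell)\mathbb N$.
\end{problem}

For $(k-\ell)\nmid k$ the answer is now known. Czygrinow and Molla~\cite{CM} treated $(k,\ell)=(3,1)$, and Han and Zhao~\cite{HZ} treated all $\ell<k/2$. Gan, Han and Xu~\cite{GHX} settled $k/2<\ell<3k/4$ and came within $k^2/2$ for larger $\ell$. Lu and Yuan~\cite{LY} removed this error term.

Much less is known when $(k-\ell)\mid k$. The case $(k,\ell)=(3,2)$ is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS11}. The case $\ell=k/2$ is due to Garbe and Mycroft~\cite{GM} for $k=4$, and to H\`an, Han and Zhao~\cite{HHZ} for $k\ge6$. For tight cycles, Lang, Letzter, Ranganathan and Sanhueza-Matamala have announced a proof of the value $\lceil (n-k+2)/2\rceil$ conjectured by Katona and Kierstead~\cite{KK}; see~\cite{LWZZ}. That value is an upper bound on $h(n,k,\ell)$ whenever $(k-\ell)\mid k$, but we shall see that for $\ell\le k-2$ it is too large by about $k/2$. To our knowledge, the divisible cases with $k/2<\ell\le k-2$ have remained open.

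\subsection{Results}
We settle all of these cases. Write $\nu(x)$ for the exponent of $2$ in $x$.

\begin{theorem}[Exact result for all $\ell\le k-2$]\label{thm:main}
Let $1\le\ell\le k-2$ and let $n\in(k-\ell)\mathbb N$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $(k-\ell)\nmid k$, then $h(n,k,\ell)=\Big\lceil \dfrac{n}{\lceil k/(k-\ell)\rceil(k-\ell)}\Big\rceil$.
\item[(ii)] If $(k-\ell)\mid k$, then
\[
h(n,k,\ell)=\begin{cases}
\lfloor n/2\rfloor-k+3&\text{if }\nu(n)<\nu(k),\text{ or }\nu(n)=\nu(k)\ge2,\\
&\text{or $k$ is odd and }n\equiv3\pmod4,\\
\lfloor n/2\rfloor-k+2&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

Part (i) restates the theorems of~\cite{HZ,GHX,LY}. Our contribution is part (ii). Its proof uses none of the earlier exact results and includes the known case $\ell=k/2$. When $k\mid n$, the value in (ii) is the co-degree threshold for a perfect matching~\cite{RRS09}.

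The extremal examples are familiar from that problem. For a partition $V=A\cup B$ and $c\in\{0,1\}$, the \emph{parity graph} $\cG(A,c)$ consists of all $k$-sets $e\subseteq V$ with $|e\cap A|\equiv c\pmod 2$. We deduce Theorem~\ref{thm:main}(ii) from the following structural result.

\begin{theorem}[Stability]\label{thm:stab}
Let $1\le\ell\le k-2$ with $(k-\ell)\mid k$. For every $\eps>0$ there is $\gamma>0$ such that the following holds for all large $n\in(k-\ell)\mathbb N$. If an $n$-vertex $k$-graph $\cH$ with $\delta_{k-1}(\cH)\ge(1/2-\gamma)n$ has no Hamilton $\ell$-cycle, then there is a parity graph $\cG=\cG(A,c)$ on $V(\cH)$, with $\big||A|-n/2\big|\le\eps n$, such that
\begin{enumerate}
\item[(a)] $\cG$ has no Hamilton $\ell$-cycle;
\item[(b)] $\cH\setminus\cG$ does not contain $8k$ disjoint edges;
\item[(c)] at most $\eps n^{k-1}$ edges of $\cH\setminus\cG$ meet both $A$ and $B$.
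\end{enumerate}
\end{theorem}

The proof has a non-extremal and an extremal case. From now on $k$ and $\ell$ are as in Theorem~\ref{thm:stab}, $n\in(k-\ell)\mathbb N$ is large, and \emph{Hamiltonian} means having a Hamilton $\ell$-cycle.

\begin{definition}
An $n$-vertex $k$-graph is \emph{$\eta$-extremal} if it differs in at most $\eta n^k$ edges from some $\cG(A,c)$ with $\big||A|-n/2\big|\le\eta n$.
\end{definition}

\begin{theorem}[Non-extremal case]\label{thm:non}
For every $\eta>0$ there is $\gamma>0$ such that every $n$-vertex $k$-graph with $\delta_{k-1}\ge(1/2-\gamma)n$ is $\eta$-extremal or Hamiltonian.
\end{theorem}

\begin{theorem}[Extremal case]\label{thm:ext}
For every $\eps>0$ there is $\eta>0$ such that the conclusion of Theorem~\ref{thm:stab} holds for every $\eta$-extremal, non-Hamiltonian $n$-vertex $k$-graph with $\delta_{k-1}\ge(1/2-\eta)n$.
\end{theorem}

Together these imply Theorem~\ref{thm:stab}.

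\subsection{Highlights of proof ideas}
Throughout, put
\[
t=k-\ell\ge2,\qquad s=k/t\ge2,\qquad m=n/t .
\]
A \emph{block} is a $t$-tuple of vertices, often identified with its underlying set. A \emph{walk} is a sequence of at least $s$ blocks in which any $s$ consecutive blocks form an edge. It is a \emph{path} if no vertex is repeated, and its \emph{ends} are its first and its last $s-1$ blocks. A Hamilton $\ell$-cycle is a partition of $V$ into blocks $X_i$, $i\in\ZZ_m$, in which every \emph{window} $X_{i+1}\cup\dots\cup X_{i+s}$ is an edge.

For Theorem~\ref{thm:non} we use the absorbing method of~\cite{RRS08}. When $s=2$, any two ends in a non-extremal $k$-graph can be connected~\cite{HHZ}. This fails for $s\ge3$. For example, add all $k$-subsets of $B$ to $\cG(A,1)$. If one edge of a path has three blocks that meet $A$ in an odd number of vertices, then so does every edge of the path. We therefore split the ordered edges into components and work inside a single one, in the spirit of~\cite{LSM}. The key point is that a component which does not look locally like a parity graph is invariant under permuting the blocks. Our absorbers are built from vertex exchanges, as in~\cite{LM,RRRSS}.

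For Theorem~\ref{thm:ext} we record the parities of the blocks in a binary word, as in~\cite{HHZ}. We show that the parity obstruction is removed either by one suitably flexible vertex or by $16s$ disjoint edges of the wrong parity. Two ideas come from~\cite{GHX}: placing the troublesome vertices of an edge at its opposite ends (see also~\cite{LY}), and completing the cycle with the local lemma for random injections~\cite{LSz}.

Section~\ref{sec:non} proves Theorem~\ref{thm:non}, Section~\ref{sec:ext} proves Theorem~\ref{thm:ext}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}(ii).

\section{Auxiliary lemmas and proof of Theorem~\ref{thm:non}}\label{sec:non}

\subsection{Auxiliary lemmas}
The first fact below follows by moving between two independent points one coordinate at a time. The second is the standard counting form of a theorem of Erd\H os~\cite{Er}, and follows by applying Jensen's inequality once in each coordinate.

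\begin{fact}\label{f:const}
Let $g$ be a function on a product of $r$ finite probability spaces. If resampling any one coordinate changes $g$ with probability at most $\eps$, then $g$ is constant outside a set of measure at most $r\eps$.
\end{fact}

\begin{fact}\label{f:box}
Let $\cY\subseteq Z_1\times\dots\times Z_r$ have density $\rho$, and choose $h$ independent uniform elements of each $Z_i$. With probability at least $\rho^{h^r}$, all $h^r$ transversals lie in $\cY$.
\end{fact}

Disjoint vertex sets $U_1,\dots,U_k$ are \emph{$\eps$-regular} if the density of crossing edges changes by at most $\eps$ whenever each $U_i$ is replaced by a subset of size at least $\eps|U_i|$.

\begin{theorem}[Weak regularity lemma~\cite{Ch}]\label{thm:reg}
For every $\eps>0$ there is $r_0$ such that every sufficiently large $k$-graph has a vertex partition $U_0,U_1,\dots,U_r$ with $1/\eps\le r\le r_0$, in which $U_0$ contains at most an $\eps$-fraction of the vertices, the clusters $U_1,\dots,U_r$ have equal size, and all but $\eps\binom rk$ of the $k$-sets of clusters are $\eps$-regular.
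\end{theorem}

\subsection{Choosing a component}
Suppose that Theorem~\ref{thm:non} fails for some $\eta$. Then there is a sequence of $k$-graphs $\cH$, with $n\to\infty$ and $\delta_{k-1}(\cH)\ge(1/2-o(1))n$, none of which is $\eta$-extremal or Hamiltonian. For the rest of this section, sets and functions may depend on the member of the sequence, but constants may not. Every property that we establish passes to subsequences. So, to prove that a quantity is $\Omega(1)$, we may assume that it is $o(1)$ and derive a contradiction.

Write $\|D\|$ for the density of $D\subseteq V^j$. Call $D$ \emph{null} if $\|D\|=o(1)$ and \emph{substantial} if $\|D\|=\Omega(1)$. Let $\cX=V^t$, let $E\subseteq\cX^s=V^k$ be the set of ordered edges, and let $f$ be its indicator function. Every $L\in\cX^{s-1}$ without repeated vertices forms an edge with at least $(1/2-o(1))n^t\ge n^t/3$ blocks.

For $W\in V^{k-2}$ and independent uniform vertices $x,x',y,y'$, put
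\[
\theta(W)=\big|\EE f(x,y,W)-\tfrac12\big|+\PP\big[f(x,y,W)+f(x',y,W)+f(x,y',W)+f(x',y',W)\text{ is odd}\big].
\]
For a shorter tuple $Z\in V^j$, let $\theta(Z)$ be the average of $\theta(Y,Z)$ over $Y\in V^{k-2-j}$.

\begin{fact}\label{f:split}
Let $j\le k-2$, and let $\cZ\subseteq V^j$ be a non-empty set of tuples without repeated vertices. Suppose that on $V^{k-j}\times\cZ$ the function $f(x,y,W)$ has average $1/2+o(1)$, and agrees modulo $2$ almost everywhere with a function of the form $g(x,W)+g'(y,W)$. Then the average of $\theta$ over $\cZ$ is $o(1)$.
\end{fact}

This is clear for the second term of $\theta$. For the first, note that $\EE f(x,y,W)\ge1/2-o(1)$ for every $W$ without repeated vertices.

\begin{lemma}\label{l:theta}
The average of $\theta$ over $V^{k-2}$ is $\Omega(1)$.
\end{lemma}

\begin{proof}
Suppose it is $o(1)$. Then $\|E\|=1/2+o(1)$, so almost all $S\in V^{k-1}$ have co-degree $(1/2+o(1))n$. As $f$ is symmetric, resampling one entry of $S$ changes $f(x,S)+f(x',S)$ modulo $2$ with probability $o(1)$. Hence we can fix $S_0$ of co-degree $(1/2+o(1))n$ such that $\chi(x):=f(x,S_0)$ satisfies
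\[
f(x,S)+f(x',S)\equiv\chi(x)+\chi(x')\pmod 2\quad\text{for almost all }(x,x',S).
\]
By Fact~\ref{f:const}, $f(x_1,\dots,x_k)+\sum_i\chi(x_i)$ is constant modulo $2$ outside a null set. So $\cH$ is $o(1)$-extremal, a contradiction.
\end{proof}

Let $e\in\cX^s$ be uniform, and obtain $e^i$ by resampling its $i$th block. For $D\subseteq E$ put
\[
b_i(D)=\PP[e\in D,\ e^i\in E\setminus D],\qquad b(D)=\textstyle\sum_i b_i(D).
\]
Call $D$ \emph{closed} if $b(D)=o(1)$. Intersections and differences of closed sets are closed. Let $\partial_iD$ be the set of $L\in\cX^{s-1}$, without repeated vertices, such that at least half of the edges obtained by inserting a block into $L$ at position $i$ lie in $D$. Let $e_{-i}$ denote $e$ with its $i$th block deleted. Then
\begin{equation}\label{e:shadow}
\text{a closed set $D$ agrees with $\{e\in E: e_{-i}\in\partial_iD\}$ up to a null set.}
\end{equation}
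Indeed, let $a(L)$ and $a'(L)$ be the proportions of blocks whose insertion gives a member of $D$ and of $E\setminus D$, respectively. Then $\EE\,aa'=b_i(D)$ and $\max(a,a')\ge1/6$ almost everywhere, so $\EE\min(a,a')=o(1)$.

To \emph{refresh} a block of an edge is to replace it by a uniformly random block that again gives an edge. This preserves the uniform distribution on $E$, and under that distribution it leads out of $D$ with probability $O(b(D))$. So if $D$ is closed and substantial, and we start at a uniform member of $D$, then a bounded number of refreshes stay in $D$ with probability $1-o(1)$.

\begin{lemma}\label{l:comp}
Along some subsequence there is a substantial closed set $C$ with the following properties.
\begin{enumerate}
\item[(C1)] For every $\rho>0$ there is $\kappa>0$ such that, for large $n$, every $D\subseteq C$ with $\|D\|\ge\rho$ and $b(D)\le\kappa$ has $\|C\setminus D\|\le\rho$.
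\item[(C2)] $C$ is invariant under permuting the blocks. In particular, $\partial C:=\partial_iC$ does not depend on $i$ and is invariant under permuting the blocks.
\item[(C3)] The average of $\theta$ over $\partial C$ is $\Omega(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After all $s$ blocks have been refreshed, any given edge is reached with probability at most $3^s/n^k$. So a substantial closed set has density at least $3^{-s}-o(1)$. Among all subsequences, and all partitions of $E$ into substantial closed sets along them, we may therefore choose one with the most parts. By maximality, every part satisfies (C1). By \eqref{e:shadow}, the sets $\partial_1C$ cover almost all of $\cX^{s-1}$ as $C$ runs over the parts. By Lemma~\ref{l:theta}, along a subsequence some part $C$ satisfies $\EE[\theta\cdot 1_{\partial_1C}]=\Omega(1)$.

Let $C'$ be the image of $C$ under exchanging blocks $1$ and $j$. The set $C\cap C'$ is closed. So by (C1), along a subsequence either $C\setminus C'$ or $C\cap C'$ is null. Suppose the latter, with $j=2$ for ease of notation. For $Z\in\cX^{s-2}$ put
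\[
P=\{X:(X,Z)\in\partial_1C\},\qquad Q=\{X:(X,Z)\in\partial_2C\},\qquad \Gamma=\{(X_1,X_2):(X_1,X_2,Z)\in E\}.
\]
By \eqref{e:shadow} and Markov's inequality we can choose $Z$ with two properties. First, $\EE_X[\theta(X,Z)1_P(X)]=\Omega(1)$. Second, almost every $(X_1,X_2)\in\Gamma$ satisfies
\[
(X_1,X_2,Z)\in C\iff X_1\in Q\iff X_2\in P,
\]
and does not have both $(X_1,X_2,Z)$ and $(X_2,X_1,Z)$ in $C$.

The graph $\Gamma$ is symmetric, and almost all blocks have degree at least $(1/2-o(1))n^t$ in it. It follows that $P\cap Q$ is null. The set $P$ is substantial and almost all its edges go to $Q$, so $\|Q\|\ge1/2-o(1)$. In the same way $\|P\|\ge 1/2-o(1)$. Thus, up to null sets, $P$ and $Q$ are complementary halves of $\cX$ and $\Gamma$ is the complete bipartite graph between them. That is, $f(X_1,X_2,Z)\equiv1_P(X_1)+1_P(X_2)$ almost everywhere. Fact~\ref{f:split}, with $x$ in $X_1$ and $y$ in $X_2$, gives $\theta(Z)=o(1)$. This contradicts the first property of $Z$.

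So, along a subsequence, every transposition $(1\,j)$ preserves $C$ up to a null set. These transpositions generate all permutations of the blocks. Replace $C$ by the intersection of its images under all these permutations. This changes $C$ and $\partial_1C$ only by null sets, and gives (C2) and (C3).
\end{proof}

\subsection{Connecting, absorbing and covering}
Fix $C$ as in Lemma~\ref{l:comp}.

\begin{lemma}[Connecting lemma]\label{l:conn}
There are constants $q_0$ and $\alpha>0$ and a set $\cL\subseteq\partial C$, invariant under permuting the blocks, such that $\partial C\setminus\cL$ is null and the following holds. For all disjoint $L,L'\in\cL$ and all $q_0\le q<q_0+s$, there are at least $\alpha n^{qt}$ paths $L,X_1,\dots,X_q,L'$.
\end{lemma}

\begin{proof}
Extend a walk at random by repeatedly appending a uniformly random block that forms an edge with the last $s-1$ blocks. On ordered edges, one step is a refresh followed by a rotation of the blocks. By (C2), from a uniform member of $C$ we stay in $C$ for $2s$ steps with probability $1-o(1)$. Hence, for almost all $L\in\partial C$, with probability at least $1/2$ the first $2s$ edges produced from $L$ all lie in $C$. Let $\cL$ consist of the $L$ for which this holds in every ordering of the blocks.

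Put $\rho=3^{-2s}/4$, and let $L,L'\in\cL$ and $0\le i<s$. There are at least $2\rho n^{(s+i)t}$ walks $L,Y_1,\dots,Y_i,e$ with $e\in C$. So the set $D_0$ of those $e\in C$ that end at least $\rho n^{it}$ such walks has $\|D_0\|\ge\rho$. By reversal, the set $D'$ of those $e\in C$ for which $e,L'$ is a walk also has $\|D'\|\ge\rho$.

Let $r$ be a large constant. For $1\le j\le rs$, let $i(j)\in[s]$ be congruent to $j$ modulo $s$. Define $D_j$ to be the set of $e\in C$ that agree outside block $i(j)$ with at least $r^{-2}n^t$ members of $D_{j-1}$. Then
\[
\|D_{j-1}\setminus D_j\|\le r^{-2},\qquad b_{i(j)}(D_{j-1})\le r^{-2}+b(C)+\|D_j\setminus D_{j-1}\|.
\]
The first inequality gives $\sum_j\|D_j\triangle D_{j-1}\|\le1+2s/r\le2$. So some $s$ consecutive terms of this sum add up to at most $2/r$. By the second inequality, the set $D_j$ at the start of these $s$ steps has $b(D_j)=O(1/r)$. It also has $\|D_j\|\ge\rho-s/r$. If $r$ is large, (C1) gives $\|C\setminus D_j\|\le\rho/4$, and so $\|C\setminus D_{rs}\|\le\rho/2$. Therefore $\|D_{rs}\cap D'\|\ge\rho/2$.

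Each $e\in D_{rs}$ is the last term of at least $(r^{-2}n^t)^{rs}$ sequences $e_0,\dots,e_{rs}$ in which $e_j\in D_j$ and $e_j$ agrees with $e_{j-1}$ outside block $i(j)$. Listing the blocks of $e_0$, followed by the new blocks in order, gives a walk from $e_0$ to $e$. We obtain $\Omega(n^{qt})$ walks $L,X_1,\dots,X_q,L'$ with $q=(r+1)s+i$. Only $O(n^{qt-1})$ of them repeat a vertex.
\end{proof}

Let $C^*$ be the set of $e\in C$ with $e_{-i}\in\cL$ for all $i$. By \eqref{e:shadow}, $C\setminus C^*$ is null.

\begin{lemma}[Absorbing lemma]\label{l:abs}
For every sufficiently small constant $\beta>0$ there is a path $P_0$ on at most $\sqrt\beta\, n$ vertices, with ends in $\cL$, that has the following property. If $U\subseteq V\setminus V(P_0)$, $|U|\le\beta^2n$ and $k$ divides $|U|$, then $V(P_0)\cup U$ is spanned by a path with the same ends as $P_0$.
\end{lemma}

\begin{proof}
Let $\cS=V^{t-1}\times\cL$, $F_u=\{S\in\cS:f(u,S)=1\}$ and $\lambda(u,w)=|F_u\cap F_w|/|\cS|$. Since $t\ge2$, the co-degree condition gives $|F_u|\ge(1/2-o(1))|\cS|$ for \emph{every} vertex $u$. We claim that
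\begin{equation}\label{e:reach}
\min_{u,v}\ \EE_w\big[\lambda(u,w)\lambda(w,v)\big]=\Omega(1).
\end{equation}
Suppose that the expectation is $o(1)$ for some $u,v$. Almost every $S\in\cS$ lies in $F_w$ for at least $n/3$ vertices $w$. So the expectation is at least $\lambda(u,v)^2/9-o(1)$, and hence $\lambda(u,v)=o(1)$. Thus $F_u$ and $F_v$ are complementary halves of $\cS$ up to null sets. For almost every $w$, the set $F_w$ is almost disjoint from one of them and so almost equal to the other. Hence $f(w,S)\equiv g(w)+1_{F_u}(S)$ almost everywhere on $V\times\cS$ for some $g$, and $f$ has average $1/2+o(1)$ there. By Fact~\ref{f:split} this contradicts (C3).

A \emph{$(u,w)$-switch} is a tuple $(L,Y,L')\in\cL\times V^{t-1}\times\cL$ such that $L,(u,Y),L'$ and $L,(w,Y),L'$ are both walks. By Fact~\ref{f:box}, the $(u,w)$-switches have density at least $(\|\cL\|\lambda(u,w))^{2^s}$. An \emph{absorber} for $(v_1,\dots,v_k)$ is a tuple of distinct vertices made up of
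\begin{itemize}
\item edges $e,e',e''\in C^*$ such that $e,e''$ and $e,e',e''$ are both walks, where $e'=(u_1,\dots,u_k)$;
\item for each $i\in[k]$, a vertex $w_i$, a $(v_i,w_i)$-switch and a $(w_i,u_i)$-switch.
\end{itemize}
Its vertex set is covered by $2k+1$ disjoint paths with ends in $\cL$. These are $e,e''$, the first switches filled with the $w_i$, and the second switches filled with the $u_i$. To absorb $v_1,\dots,v_k$, use instead $e,e',e''$, the first switches filled with the $v_i$, and the second switches filled with the $w_i$. No end changes.

Let $h$ be the number of vertices in an absorber. By Fact~\ref{f:box}, \eqref{e:reach} and Jensen's inequality, every $k$-tuple has at least $\zeta n^h$ absorbers, for a constant $\zeta>0$. Select each $h$-tuple independently with probability $\beta n^{1-h}$. By the Chernoff and Markov inequalities, with positive probability we select at most $2\beta n$ tuples, at most $2h^2\beta^2n$ intersecting pairs, and at least $\zeta\beta n/2$ absorbers for each $k$-tuple. Discard the intersecting tuples and those that are not absorbers. Each $k$-tuple keeps at least $\beta^2n$ absorbers. Join the $O(\beta n)$ paths of the remaining absorbers greedily by Lemma~\ref{l:conn}. The resulting path $P_0$ absorbs $U$, taking $k$ vertices at a time.
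\end{proof}

We now cover almost all vertices by paths inside $C$. By \eqref{e:shadow}, deleting the $i$th block from the members of a substantial subset of $C$ gives a substantial subset of $\partial C$. Moreover, all but a null set of the edges obtained by inserting a new block into these tuples lie in $C$. Doing this for $i=1,\dots,s$ in turn and using the co-degree condition, we see that for all $\eps,\xi>0$ there is $d>0$ such that, for large $n$,
\begin{equation}\label{e:steer}
|V_0|\ge\eps n\ \text{ and }\ |M|\ge(1/2+\xi)n\quad\Longrightarrow\quad \big\|C\cap(V_0^{t-1}\times M)^s\big\|\ge d .
\end{equation}
This will be enough when $t\ge3$. For $t=2$ we need one more statement.

\begin{claim}\label{c:two}
If $t=2$, there is $\xi_0>0$ such that for every $M\subseteq V$ with $|M|\ge(1/2-\xi_0)n$, at least $\xi_0n^k$ members of $C$ have more than $s$ vertices in $M$.
\end{claim}

\begin{proof}
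Otherwise there is $M$ with $|M|=(1/2+o(1))n$ for which these members form a null set. Put $N=V\setminus M$ and write $MN$ for $M\times N$, and so on. \emph{Layer $j$} consists of the $k$-tuples with exactly $j$ entries in $M$. It is \emph{empty} if almost none of them are edges, and \emph{full} if almost all are. By the co-degree condition, a layer next to an empty layer is full.

By \eqref{e:steer}, $C\cap(M\times V)^s$ is substantial, and hence so is $C\cap(MN)^s$. Almost every $L\in\partial C\cap(MN)^{s-1}$ forms an edge with almost no block of $MM$. It therefore forms an edge with almost every block of $MN$. By \eqref{e:shadow} and Fact~\ref{f:const}, the indicator of $C$ is almost constant on $(MN)^s$, so $C$ contains almost all of $(MN)^s$. Thus layer $s$ is full and $\partial C$ contains almost all of $(MN)^{s-1}$. It follows that layer $s+1$ is empty, and so layer $s+2$ is full.

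Suppose that layer $s-1$ contains a substantial set of edges. Then $C$ has a substantial part in $NN\times MN\times(MN)^{s-2}$. Replace the second block and then the first, using that layers $s$ and $s+2$ are full. We find substantial parts of $C$ in $NN\times MM\times(MN)^{s-2}$ and then in $MM\times MM\times(MN)^{s-2}$. The latter contradicts the choice of $M$.

So layers $s-1$ and $s+1$ are both empty, and $E\cap(MN\cup NM)^s$ is closed. By (C1) it contains almost all of $C$. Hence $f(x,y,L)\equiv1_M(x)+1_M(y)$ almost everywhere on $V^2\times\partial C$. By Fact~\ref{f:split} this contradicts (C3).
\end{proof}

\begin{lemma}[Path-cover lemma]\label{l:cover}
There is $\xi>0$ such that the following holds for all constants $0<\eps<1$ and $p\in\mathbb N$, once $n$ is large. Every $V'\subseteq V$ with $|V'|\ge(1-\xi)n$ contains disjoint paths, each with $pk$ vertices and with ends in $\cL$, that cover all but $3\eps n$ vertices of $V'$.
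\end{lemma}

\begin{proof}
Choose $\xi\ll1/k$, and also $\xi\ll\xi_0$ if $t=2$. We first find a constant $d>0$ for which the following holds.
\begin{itemize}
\item[$(*)$] If $y\colon V'\to[0,1]$ has average $\bar y\le(1-\eps)/k$, then at least $dn^k$ members of $C$ lie in $V'$ and have total weight less than $1$.
\end{itemize}
Let $V_0$ consist of the $\lceil\eps|V'|/2\rceil$ lightest vertices, and let $y_0$ be the largest weight in $V_0$. The average of $\max(y,y_0)$ is at most $\bar y/(1-\eps/2)<1/k$. So
\[
z=\frac{\max(y,y_0)-y_0}{1/k-y_0}
\]
is non-negative, vanishes on $V_0$ and has average less than $1$. Also, $z(e)<k$ implies $y(e)<1$.

Put $M=\{v\in V':z(v)<t\}$, so that $|M|\ge(1-1/t)|V'|$. If $|M|\ge(1/2+\xi)n$, then the edges given by \eqref{e:steer} have $z(e)<st=k$, as required. Otherwise $t=2$ and $|V'\setminus M|\ge(1/2-2\xi)n$. Then the non-negative function $z-2\cdot1_{V'\setminus M}$ has sum at most $4\xi n$, so it is below $1/k$ on all but $4k\xi n$ vertices of $V'$. At least half of the edges given by Claim~\ref{c:two} lie in $V'$ and avoid those vertices, and they have $z(e)<2(s-1)+1<k$. This proves $(*)$.

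Let $\cH^*$ be the $k$-graph on $V'$ formed by the vertex sets of the members of $C^*$ that lie in $V'$. Choose $\eps'\ll d'\ll d,\eps$ and apply Theorem~\ref{thm:reg} to $\cH^*$ with $\eps'$, obtaining $r$ clusters of size $N$. Let $\cR$ be the $k$-graph on the clusters whose edges are the $\eps'$-regular $k$-sets of density at least $d'$. All but $2d'n^k$ edges of $\cH^*$ cross an edge of $\cR$.

Suppose that $\cR$ has a fractional vertex cover of weight at most $(1-\eps)r/k$. Give each vertex the weight of its cluster, and give weight $0$ to $U_0$. By $(*)$, some edge of weight less than $1$ crosses an edge of $\cR$, which is absurd. By linear programming duality, $\cR$ therefore has a fractional matching $(x_J)$ of weight at least $(1-\eps)r/k$.

For each edge $J$ of $\cR$ we remove $\lfloor(1-\eps)x_JN/p\rfloor$ paths, each with $p$ vertices in every cluster of $J$. At least $\eps N$ vertices remain in each cluster throughout, so the remaining parts of the clusters of $J$ span $\Omega(n^k)$ crossing edges. For some ordering of these clusters, $\Omega(n^k)$ of the edges lie in $C^*$ in that order. By Fact~\ref{f:box} we find disjoint $p$-sets $W_1,\dots,W_k$ in these parts with $W_1\times\dots\times W_k\subseteq C^*$. Their union is spanned by a path with ends in $\cL$. At most $3\eps n$ vertices are left at the end.
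\end{proof}

\subsection{Proof of Theorem~\ref{thm:non}}
Choose $1/p\ll\beta\ll\alpha,\xi,1/q_0$, and take $P_0$ from Lemma~\ref{l:abs}. By Lemma~\ref{l:conn}, for all admissible $L,L',q$ there are $\Omega(n)$ connecting paths whose interiors are disjoint from each other and from $P_0$. Put each vertex outside $P_0$ into a set $R$ independently with probability $\beta^3$. By Chernoff's inequality we can fix $R$ with $|R|\le2\beta^3n$ that contains at least $\alpha'n$ of these interiors for every triple $L,L',q$. Here $\alpha'>0$ does not depend on $p$.

Apply Lemma~\ref{l:cover} to $V\setminus(V(P_0)\cup R)$ with $\eps=\beta^3$, obtaining at most $n/p$ paths. Join these paths and $P_0$ into a cycle through $R$. Choose the length of the last connection so that the number of blocks in the cycle is congruent to $m$ modulo $s$. The number of uncovered vertices is then divisible by $k$ and is at most $5\beta^3n$, so $P_0$ absorbs them. Thus $\cH$ is Hamiltonian, a contradiction.\qed

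\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

\subsection{Preparation}
Choose constants
\[
1/n\ll\eta\ll\eps_0\ll\eps_1\ll\dots\ll\eps_{k-1}\ll\beta\ll\eps,\,1/k .
\]
In this section, implied constants depend only on $k$. Let $\cH$ satisfy $\delta_{k-1}(\cH)\ge(1/2-\eta)n$ and be $\eta$-extremal with respect to $\cG(A,c)$. We call $A$ and $B$ the \emph{sides}.

The \emph{parity} of a set $T$ is $\chi(T)=|T\cap A|\bmod2$. A $k$-set is \emph{right} if its parity is $c$ and \emph{wrong} otherwise. Exchanging the names of the sides replaces $c$ by $c+k$ modulo $2$, and does not change which sets are right. For $|T|<k$, let $\mu(T)n^{k-|T|}$ be the number of right non-edges containing $T$. All that we use about the partition is
\begin{equation}\label{e:near}
|A|=(1/2+O(\eta))n,\qquad\mu(\emptyset)=O(\eta).
\end{equation}
A $(k-1)$-set lies in at most $(1/2+O(\eta))n$ right sets and in at least $(1/2-\eta)n$ edges. Summing over the $(k-1)$-sets containing $T$ shows that
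\begin{equation}\label{e:wrong}
\text{every $T$ with $|T|<k$ lies in at least $(\mu(T)-O(\eta))n^{k-|T|}$ wrong edges.}
\end{equation}

For $0\le j\le k-2$, choose $S\in A^j\times B^{k-2-j}$, $a\in A$ and $b\in B$ uniformly and independently. A vertex $v$ is \emph{$j$-mixed} if, with probability at least $\eps_0$, both $vSa$ and $vSb$ are edges. Every $j$ with $1\le j\le k-3$ is \emph{admissible}. In addition, $j=0$ is admissible if the $k$-subsets of $B$ are right, and $j=k-2$ is admissible if the $k$-subsets of $A$ are right. A vertex is \emph{flexible} if it is $j$-mixed for some admissible $j$.

\begin{lemma}\label{l:flex}
If some vertex is flexible, then $\cH$ is Hamiltonian.
\end{lemma}

\begin{lemma}\label{l:rigid}
If no vertex is flexible, then after moving $O(\eta n)$ vertices between the sides, every vertex $v$ has $\mu(v)\le\eps_1$ and lies in at most $\eps_1n^{k-1}$ wrong edges that meet both sides.
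\end{lemma}

\begin{lemma}\label{l:match}
Suppose that $\mu(v)\le\eps_1$ for every vertex $v$. If $\cG(A,c)$ is Hamiltonian, or if $\cH$ has $16s$ disjoint wrong edges, then $\cH$ is Hamiltonian.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By Lemma~\ref{l:flex}, no vertex is flexible. Pass to the partition of Lemma~\ref{l:rigid}, which still satisfies \eqref{e:near}. Since $16s\le8k$, Lemma~\ref{l:match} gives (a) and (b). By (b), some set of at most $8k^2$ vertices meets every wrong edge. So at most $8k^2\eps_1n^{k-1}$ wrong edges meet both sides, which gives (c).
\end{proof}

\subsection{Useful tools}

\begin{fact}\label{f:parts}
Let $R\subseteq V$, and prescribe sizes $r_i$ with $\sum r_i=|R|$ and parities $p_i\in\{0,1\}$ with $p_i\le r_i$. Then $R$ can be split into parts with these sizes and parities if and only if
\[
\textstyle\sum p_i\equiv\chi(R)\pmod2,\qquad|R\cap A|\ge\#\{i:p_i=1\},\qquad|R\cap B|\ge\#\{i:r_i-p_i\text{ is odd}\}.
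\]
In particular, if there are $s$ parts and $|R\cap B|\ge s-1$, then we can make all parts even except possibly one prescribed part of positive size.
\end{fact}

\begin{proof}
Necessity is clear. For sufficiency, give part $i$ one vertex of $A$ if $p_i=1$, and one vertex of $B$ if $r_i-p_i$ is odd. An even number of vertices remains on each side, and we distribute them in pairs. For the last assertion, note that $\#\{i:r_i-p_i\text{ is odd}\}$ is at most $s$ and is congruent to $|R\cap B|$ modulo $2$.
\end{proof}

We use the lopsided local lemma~\cite{ES} in the following form. Suppose that a graph on a family of bad events has two properties. First, conditioning on the failure of any set of non-neighbors of an event does not increase its probability. Second, the probabilities of any event and its neighbors add up to at most $1/4$. Then with positive probability no bad event occurs.

\begin{lemma}[Completion lemma]\label{l:complete}
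Let $(X_i)_{i\in\ZZ_m}$ be a partition of $V$ into blocks, and let $F$ be the union of at most $\beta m$ of them. Suppose that
\begin{enumerate}
\item[(i)] every window contained in $F$ is an edge;
\item[(ii)] every other window $w$ is right and has $\mu(w\cap F)\le\beta$;
\item[(iii)] $\mu(v)\le\beta$ for all $v\notin F$.
\end{enumerate}
Then $\cH$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformly random permutation of $V$ that fixes $F$ pointwise and preserves the sides. Consider a window $w\not\subseteq F$ and a side-preserving injection $\phi\colon w\setminus F\to V\setminus F$ for which $(w\cap F)\cup\operatorname{im}\phi$ is a non-edge. For each such pair, the event that $\pi$ extends $\phi$ is bad. It has probability at most $(3/n)^{|w\setminus F|}$. Two bad events are neighbors if their domains meet or their images meet.

By (ii), the bad events of one window have total probability $O(\beta)$. Now fix $v\notin F$ and consider the bad events with $v$ in the image. By (iii), each window disjoint from $F$ contributes $O(\beta/n)$ to their total probability. There are at most $s\beta m$ other windows, and each contributes $O(1/n)$. So the probabilities of any bad event and its neighbors add up to $O(\beta)\le1/4$.

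For the first property we follow~\cite{LSz}. Fix a bad event, given by $\phi$, and a set $\cS$ of its non-neighbors. Let $\phi'$ be any side-preserving injection into $V\setminus F$ with the same domain. Choose a side-preserving permutation $\tau$ with $\tau\phi=\phi'$ that fixes all vertices outside $\operatorname{im}\phi\cup\operatorname{im}\phi'$. If $\pi$ extends $\phi$ and $x$ is outside the domain of $\phi$, then $\tau\pi(x)$ equals $\pi(x)$ or lies in $\operatorname{im}\phi$. So if $\pi$ avoids $\cS$, then so does $\tau\pi$. Conditional on avoiding $\cS$, the restriction $\phi$ is therefore no more likely than any $\phi'$, as required.

Hence for some $\pi$ no bad event occurs, and then the blocks $\pi(X_i)$ form a Hamilton $\ell$-cycle.
\end{proof}

When applying Lemma~\ref{l:complete}, we shall specify only the blocks in $F$ and a \emph{word} $p\colon\ZZ_m\to\{0,1\}$. The word will agree with the parities of these blocks, will have at most $2m/3$ ones, and will satisfy $\sum p(i)\equiv\chi(V)$. Fact~\ref{f:parts} then splits $V\setminus F$ into blocks with the parities prescribed by $p$. Indeed, each side has more than $n/3$ vertices outside $F$. Both counts in Fact~\ref{f:parts} are at most $m\le n/3$ if $t\ge3$, and at most $2m/3=n/3$ if $t=2$.

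Given a non-empty set $T$, call a set $U\supseteq T$ \emph{$T$-clean} if $\mu(U')\le\beta$ for every $U'\subseteq U$ with $|U'|<k$ and $T\not\subseteq U'$.

\begin{lemma}\label{l:clean}
Let $1/n\ll\rho\le\beta^2$ and $1\le|T|<k$, and suppose that $\mu(T')\le\rho^2$ for all $T'\subsetneq T$. Let $F\subseteq V$ with $|F|\le\rho^2n$, and let $\cY\subseteq V^q$ have density at least $\rho$, where $q\le2k$. Then some $Y\in\cY$ has distinct entries outside $F\cup T$ and makes $T\cup Y$ a $T$-clean set.
\end{lemma}

\begin{proof}
Let $T'\subsetneq T$ and $j<k-|T'|$. The sum of $\mu(T'\cup Y')$ over all $j$-tuples $Y'$ of distinct vertices outside $T$ is at most $k!\,\mu(T')n^j$. By Markov's inequality and a union bound, the proportion of $Y\in V^q$ that violate one of the requirements is $O(\rho^2/\beta)<\rho$.
\end{proof}

For $|T|\le2$, a \emph{$T$-path} is a path of $2s-1$ blocks whose middle block contains $T$. We find such paths by \emph{doubling}. Suppose that we have a family, of density $\rho'$, of tuples $(Y_0,Y_1,\dots,Y_{s-1})\in V^{t-|T|}\times(V^t)^{s-1}$ that form edges with $T$. By Fact~\ref{f:box}, the tuples $(Y_0,Y_1,Y_1',\dots,Y_{s-1},Y'_{s-1})$ whose transversals all lie in the family have density at least $(\rho')^{2^s}$. If this is at least $\rho$, then Lemma~\ref{l:clean} selects one for which
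\[
Y_1,\dots,Y_{s-1},\ T\cup Y_0,\ Y_1',\dots,Y_{s-1}'
\]
is a $T$-clean $T$-path.

\subsection{Flexible vertices}

\begin{proof}[Proof of Lemma~\ref{l:flex}]
Let $u$ be $j$-mixed with $j$ admissible, and name the sides so that $j\le(k-2)/2$. Then $j\ge1$ or $c=0$. We use Lemma~\ref{l:clean} with $\rho=\eta^{1/5}$.

Let $V^*$ be the set of $v\ne u$ with $\mu(v)>\beta$. By \eqref{e:near}, $|V^*|=O(\eta n/\beta)$. For each $v\in V^*$ there are $\Omega(n^{k-1})$ tuples $(Y_0,\dots,Y_{s-1})$ that form an edge with $v$ and have $Y_1,\dots,Y_{s-1}\subseteq B$. Indeed, $Y_0$ has $t-1\ge1$ entries, and we may choose one of them last by the co-degree condition. By doubling, we greedily find disjoint $\{v\}$-clean $\{v\}$-paths for all $v\in V^*$. They avoid $u$, and their blocks other than the middle ones are even.

Place these paths with their middle blocks at positions $4s,8s,\dots$ of $\ZZ_m$. At these positions, let $p(i)$ be the parity of the middle block. For all other $1\le i\le m-1$, put $p(i)=c$ if $s\mid i$ and $p(i)=0$ otherwise. Finally, choose $p(0)$ so that $\sum p(i)\equiv\chi(V)$. Any $s$ consecutive positions that avoid $0$ and the middle blocks have sum $c$.

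It remains to find a $\{u\}$-clean $\{u\}$-path, disjoint from the others, that is centered at position $0$ and has the parities prescribed by $p$. We have $p(1)=\dots=p(s-1)=0$. There is also $z\in[s-1]$ such that $p(m-s+i)=0$ for all $i\in[s-1]\setminus\{z\}$. Consider the tuples $(S,a,b)$ which witness that $u$ is $j$-mixed. They have density $\Omega(\eps_0)$, and $S$ has at least $(k-2)/2\ge s-1$ entries in $B$.

If $j\ge1$, split the coordinates of $S$ into parts $S_0,\dots,S_{s-1}$, where $S_0$ and $S_z$ have size $t-1$ and the others have size $t$. We can arrange that $S_i$ is even for $i\ne0,z$ and that $\chi(S_0)\equiv p(0)+\chi(u)$. To do so, first put one vertex of $A$ into $S_0$ if necessary, and then apply Fact~\ref{f:parts} to the rest with $S_z$ as the prescribed part. Now double, with $Y_i=S_i$ for $i\ne z$ and with the longer tuple $Y_z=(S_z,a,b)$. In each of the two copies of $Y_z$, keep just one of $a$ and $b$. Every choice gives a $\{u\}$-path, and one choice gives the required parities.

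If $j=0$, then $c=0$, so $p$ vanishes at $\pm1,\dots,\pm(s-1)$. Here $S\subseteq B$. Put $a$, $b$ and $t-2$ entries of $S$ into $Y_0$, and double. Then keep whichever of $a$ and $b$ gives the middle block parity $p(0)$.

Let $F$ be the union of all these paths. A window that contains a middle block is an edge of one of them. Any other window is right, is not contained in $F$, and meets at most one path, outside its middle block. Since $V^*\cup\{u\}\subseteq F$, Lemma~\ref{l:complete} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rigid}]
Fix $v$. For $0\le j\le k-1$, let \emph{layer $j$} consist of the $k$-sets containing $v$ that have exactly $j$ other vertices in $A$. Let $d_j$ be the proportion of edges in it. The co-degree condition gives $d_j+d_{j+1}\ge1-O(\eta)$.

Let $j$ be admissible. For $S\in A^j\times B^{k-2-j}$, let $x(S)$ and $y(S)$ be the proportions of $A$ and of $B$ that form an edge with $vS$. Then $\EE\,xy<\eps_0$, and $x+y\ge1-O(\eta)$ unless $vS$ repeats a vertex. Hence $\EE\min(x,y)=O(\eps_0)$. Put $\phi(S)=1$ if $x(S)\ge y(S)$ and $\phi(S)=0$ otherwise. With probability $1-O(\eps_0)$, the set $vSa$ is an edge exactly when $\phi(S)=1$, and $vSb$ is an edge exactly when $\phi(S)=0$.

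Suppose that $S=S'a$ and that we resample $a$ to $a'$. With probability $1-O(\eps_0)$, both $\phi(S'a)$ and $\phi(S'a')$ equal the indicator that $vS'aa'$ is an edge. So resampling a coordinate in $A$ changes $\phi$ with probability $O(\eps_0)$, and the same holds for a coordinate in $B$. By Fact~\ref{f:const}, one of $d_j,d_{j+1}$ is $O(\eps_0)$ and the other is $1-O(\eps_0)$.

The admissible values form an interval $[j_0,j_1]$, which is non-empty because $k\ge4$. So layers $j_0,\dots,j_1+1$ are alternately sparse and dense. Assign $v$ to the side that makes the dense ones right.

Layer $0$ is outside this range only if the $k$-subsets of $B$ are wrong. If $v$ is then assigned to $B$, layer $0$ consists of wrong sets inside $B$, about which nothing is claimed. If $v$ is assigned to $A$, then layer $0$ is right and layer $1$ is wrong, so $d_0\ge1-d_1-O(\eta)=1-O(\eps_0)$. Layer $k-1$ is symmetric. Thus the required bounds hold for $v$, with $O(\eps_0)$ in place of $\eps_1$, when $v$ alone is reassigned.

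A vertex that changes side originally had a sparse right layer, and so had $\mu(v)=\Omega(1)$. By \eqref{e:near} there are $O(\eta n)$ such vertices. Moving them all at once changes the counts at each vertex by a further $O(\eta n^{k-1})$.
\end{proof}

\subsection{Using disjoint wrong edges}

\begin{proof}[Proof of Lemma~\ref{l:match}]
If $\cG(A,c)$ is Hamiltonian, apply Lemma~\ref{l:complete} with $F=\emptyset$. So assume that it is not, and let $e_1,\dots,e_{16s}$ be disjoint wrong edges.

Let $T_i$ be a minimal non-empty proper subset of $e_i$ with $\mu(T_i)>\eps_{|T_i|}$, and let $T_i=e_i$ if there is none. By hypothesis $|T_i|\ge2$. If $T_i=e_i$, then $e_i$ is $T_i$-clean. Otherwise, by \eqref{e:wrong}, $T_i$ lies in $\Omega(\eps_{|T_i|}n^{k-|T_i|})$ wrong edges that all have the same number of vertices in $A$. All proper subsets of $T_i$ have $\mu\le\eps_{|T_i|-1}$. By Lemma~\ref{l:clean} with $\rho=\sqrt{\eps_{|T_i|-1}}$, we may replace $e_i$ by one of these edges that is $T_i$-clean and avoids the other $e_j$. Do this for each $i$ in turn.

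Choose distinct $x_i,y_i\in T_i$, on the same side if $|T_i|\ge3$, and put $R_i=e_i\setminus\{x_i,y_i\}$. After naming the sides suitably, the pigeonhole principle leaves $2s$ edges $e_i$ that have $|R_i\cap B|\ge(k-2)/2\ge s-1$ and share the same pair $(\chi(x_i),\chi(y_i))$. Keep only these, and put $\sigma=\chi(y_i)$.

We arrange $e_i$ into $s$ blocks with $x_i$ in the first block and $y_i$ in the last. This splits $R_i$ into parts of sizes $t-1,t,\dots,t,t-1$. By Fact~\ref{f:parts}, we may make all these parts even except for one of our choice. Once $e_i$ is placed as a window, every other window misses $x_i$ or $y_i$, and so meets $e_i$ in a set with $\mu\le\beta$. By Lemma~\ref{l:complete}, it therefore suffices to find a word with sum $\chi(V)$ and at most $2m/3$ ones, in which any $s$ consecutive positions have sum $c$, apart from at most $2s$ exceptional intervals. These intervals must be well separated, and each must match an available arrangement of the $e_i$.

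We use words in which consecutive ones are at distance $s$, except across some \emph{special gaps} of length $s+(-1)^\sigma$. Any two special gaps are separated by at least four ordinary gaps. Each special gap creates exactly one interval of $s$ positions with even sum, and this interval reads $\sigma0\cdots0\sigma$. Every other interval of $s$ positions contains exactly one $1$.

\smallskip
\noindent\textbf{Case 1.} $c=1$.

Each $e_i$ is even. Taking the first part of $R_i$ as the exceptional one gives the block parities $\sigma0\cdots0\sigma$. Choose $0\le r<2s$ such that $m=Ns+(-1)^\sigma r$ for an integer $N\equiv\chi(V)\pmod2$. A cyclic word with $N$ ones and $r$ special gaps is as required.

\smallskip
In the remaining cases $c=0$. Then $\chi(V)=1$, since otherwise the zero word gives a Hamilton $\ell$-cycle in $\cG(A,0)$.

\smallskip
\noindent\textbf{Case 2.} $c=0$ and $\chi(x_i)=\chi(y_i)$.

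Now $R_i$ is odd. So $e_i$ can be arranged to match $\sigma0\cdots0\sigma$ with any one prescribed entry flipped. Let $p'$ be the indicator of $s\ZZ$. Let $p''$ be a word on $\ZZ$ with exactly $s$ special gaps that agrees with $p'$ outside an interval of bounded length. In that interval, the numbers of ones in $p'$ and $p''$ differ by exactly one. Hence $p=p'+p''\bmod2$ has bounded support and odd sum, and we regard it as a word on $\ZZ_m$. Any $s$ consecutive positions have even sum, except for the $s$ intervals created by the special gaps. Each of these reads $\sigma0\cdots0\sigma$ with one entry flipped, as required.

\smallskip
\noindent\textbf{Case 3.} $c=0$ and $\chi(x_i)\ne\chi(y_i)$.

Fix one index $i$. Then $T_i=\{x_i,y_i\}$ and $R_i$ is even. By Fact~\ref{f:parts}, $R_i$ splits into even parts of sizes $t-2,t,\dots,t$. The same holds for all $\Omega(\eps_2n^{k-2})$ wrong edges from which $e_i$ was chosen. Doubling, with $\rho=\sqrt{\eps_1}$, gives a $T_i$-clean $T_i$-path whose middle block is odd and whose other blocks are even. Apply Lemma~\ref{l:complete} with $F$ the vertex set of this path, using the word whose only $1$ is at the middle block.
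\end{proof}

\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:main}

Let $h^*$ be the value claimed in Theorem~\ref{thm:main}(ii).

\begin{proposition}\label{p:parity}
Among the non-Hamiltonian parity graphs with $|A|,|B|\ge k$, the largest minimum co-degree is $h^*-1$.
\end{proposition}

\begin{proof}
Let $\cG=\cG(A,c)$, $a=|A|$ and $b=|B|$, and let $c'\in\{0,1\}$ be congruent to $k+c$ modulo $2$. A $(k-1)$-set with $j$ vertices in $A$ has co-degree $a-j$ if $j\not\equiv c$, and $b-(k-1-j)$ if $j\equiv c$. Hence
\begin{equation}\label{e:codeg}
\delta_{k-1}(\cG)=\min\{a+c',\,b+c\}-k+1\le\lfloor n/2\rfloor-k+2 .
\end{equation}

Put $g=\gcd(m,s)$, $k'=s/g=k/\gcd(k,n)$ and $n'=m/g=n/\gcd(k,n)$. In a Hamilton $\ell$-cycle of $\cG$, consecutive windows have the same parity. So the word of block parities has period $s$, and therefore period $g$. If $\sigma$ is its sum over $g$ consecutive positions, then $k'\sigma\equiv c$ and $n'\sigma\equiv a\pmod2$. Since $k'$ and $n'$ are not both even, such a $\sigma$ exists if and only if
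\begin{equation}\label{e:obs}
k'a\equiv n'c\pmod2 .
\end{equation}
So \eqref{e:obs} is necessary for Hamiltonicity. It is also sufficient when $a,b\ge m$: apply Fact~\ref{f:parts} to the word that equals $\sigma$ at the multiples of $g$ and $0$ elsewhere.

Up to exchanging the sides, equality holds in \eqref{e:codeg} in exactly two situations. In both we have $a,b\ge\lfloor n/2\rfloor\ge m$.
\begin{itemize}
\item $k$ is even, $c=1$ and $a=\lfloor n/2\rfloor$. If $\nu(n)<\nu(k)$, then $k'$ is even and $n'$ is odd, so \eqref{e:obs} fails. Otherwise $k'$ is odd and $n$ is even, and \eqref{e:obs} fails exactly when $n/2+n'$ is odd. This happens exactly when $\nu(n)=\nu(k)\ge2$.
\item $k$ and $n$ are odd, $c=0$ and $a=(n-1)/2$. Here \eqref{e:obs} fails exactly when $n\equiv3\pmod4$.
\end{itemize}
Thus a non-Hamiltonian parity graph with minimum co-degree $\lfloor n/2\rfloor-k+2$ exists precisely when $h^*=\lfloor n/2\rfloor-k+3$.

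In all other cases $k'$ is odd. Choose $c$ with $c'=1$, and choose $a\in\{\lfloor n/2\rfloor-1,\lfloor n/2\rfloor\}$ so that \eqref{e:obs} fails. By \eqref{e:codeg}, this non-Hamiltonian parity graph has minimum co-degree at least $\lfloor n/2\rfloor-k+1=h^*-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Proposition~\ref{p:parity} gives $h(n,k,\ell)\ge h^*$. For the reverse inequality, suppose that $\delta_{k-1}(\cH)\ge h^*$ and that $\cH$ is not Hamiltonian. Take $\cG=\cG(A,c)$ from Theorem~\ref{thm:stab}, with $\eps\ll1/k$. By (a) and Proposition~\ref{p:parity}, $\delta_{k-1}(\cG)<\delta_{k-1}(\cH)$.

By symmetry, assume that the minimum in \eqref{e:codeg} is attained by the first term. Then it is attained by every $(k-1)$-set $S$ with exactly $k-1-c'$ vertices in $A$, and the neighborhood of such a set in $\cG$ is $A\setminus S$. So each of these $\Omega(n^{k-1})$ sets lies in an edge $S\cup\{v\}$ of $\cH\setminus\cG$ with $v\in B$. These edges meet both sides, and each arises from at most $k$ sets $S$. This contradicts (c).
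\end{proof}

\section{Remarks}

The proof also settles the decision problem slightly below the threshold. For $(k,\ell)=(4,2)$ the next statement is due to Garbe and Mycroft~\cite{GM}.

\begin{proposition}
Let $1\le\ell\le k-2$ with $(k-\ell)\mid k$. There is $\gamma>0$ such that one can decide in polynomial time whether an $n$-vertex $k$-graph $\cH$ with $\delta_{k-1}(\cH)\ge(1/2-\gamma)n$ has a Hamilton $\ell$-cycle.
\end{proposition}

\begin{proof}
We may assume that $n$ is large and divisible by $t$. Take $\eta$ as in Section~\ref{sec:ext} and $\gamma\le\eta$ from Theorem~\ref{thm:non}. If $\cH$ is $\eta$-extremal, then the neighborhood of some $(k-1)$-set differs from one side in $O(\eta n)$ vertices. Try all such neighborhoods as $A$, with both values of $c$. Either we find a partition satisfying \eqref{e:near}, or $\cH$ is Hamiltonian by Theorem~\ref{thm:non}.

The hypotheses of Lemmas~\ref{l:flex} and~\ref{l:rigid} can be checked in polynomial time, and the new partition can be computed from the densities $d_j$. We then choose a maximal matching of wrong edges and apply Lemma~\ref{l:match}. Either $\cH$ is Hamiltonian, or we obtain a partition with all $\mu(v)\le\eps_1$ and a non-empty set $U$ of at most $8k^2$ vertices that meets every wrong edge. By \eqref{e:wrong}, every $T$ with $|T|<k$ that avoids $U$ has $\mu(T)=O(\eta)$.

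For a cyclic partition into blocks, let $F$ be the union of the windows that meet $U$. By Lemma~\ref{l:complete}, $\cH$ is Hamiltonian if and only if, for some such partition, all windows inside $F$ are edges and all other windows are right. There are polynomially many choices for the positions and contents of the blocks in $F$. Each choice determines the parities of the other blocks, and Fact~\ref{f:parts} decides whether they can be realized.
\end{proof}

Our argument does not cover tight cycles. We used $t\ge2$ repeatedly, for instance to put an arbitrary vertex into a prescribed component. The tight case is the only part of Problem~\ref{prob} outside Theorem~\ref{thm:main}, and it is the subject of the announcement mentioned in the introduction.

\end{document}
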